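\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bM{{\mathbf M}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\RR{{\mathbb R}}\def\NN{{\mathbb N}}\def\EE{{\mathbb E}}\def\PP{{\mathbb P}}
\def\vep{\varepsilon}\def\vp{\varphi}
\def\Exp{\operatorname{Exp}}
\def\one{{\mathbf 1}}

\title[Equilibrium states without a pressure gap]{Uniqueness of equilibrium states without a pressure gap: the critical size of the obstructions}
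\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study flows whose orbit segments split into a prefix, a core and a suffix, where the cores have specification and the Bowen property at one fixed scale. The uniqueness criteria of Climenhaga--Thompson and Pacifico--Yang--Yang require the prefixes and suffixes to have less than full pressure. We prove that the equilibrium state remains unique when their partition function is as large as $e^{nP}(\log n)^\beta/n$ with $\beta<1$, and that uniqueness can fail for $\beta=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $(\vp_t)_{t\in\RR}$ be a continuous flow on a compact metric space $\bM$, and let $\phi:\bM\to\RR$ be continuous. The pressure $P(\phi)$ is the supremum of
$$
h_\nu(\vp_1)+\int\phi\,d\nu
$$
over invariant probability measures $\nu$, and the measures attaining it are the \emph{equilibrium states}. Bowen~\cite{B75} and Franco~\cite{Franco} derived uniqueness from expansivity, specification and bounded distortion. Climenhaga and Thompson~\cite{CT16} showed that these properties are needed only on part of the dynamics. Besides a weak form of expansivity, their criterion has four ingredients:
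\begin{enumerate}[label=(\Roman*)]
\item[(0)] each orbit segment in a collection $\cD$ splits into a prefix in $\cP$, a core in $\cG$ and a suffix in $\cS$;
\item cores can be shadowed in any order, with bounded transition times;
\item $\phi$ has bounded distortion along cores;
\item there is a \emph{pressure gap}: the collection $\cB=\cD^c\cup[\cP]\cup[\cS]$ of obstructions has pressure less than $P(\phi)$.
\end{enumerate}
At a fixed scale $\delta$, \cite{CT16} also needs specification for cores with bounded prefixes and suffixes attached. Pacifico, Yang and Yang~\cite[Theorem A]{PYY} removed that requirement for Lipschitz flows which are almost expansive at a scale $\vep\ge1000L_X\delta$, where $L_X$ bounds the Lipschitz constants of $\vp_t$ for $0\le t\le1$. Their theorem was applied to Lorenz attractors in~\cite{PYY2} and extended to locally maximal sets in~\cite{PYYY}, again under a pressure gap. Other work allows unbounded transition times~\cite{Pav17} or non-compact spaces~\cite{CTW}, or strengthens the conclusion to the K-property~\cite{Wang}.

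This paper asks how large $\cB$ may be. With $\Lambda$ denoting the partition function, put
$$
S(N)=\sum_{n=1}^N e^{-nP(\phi)}\Lambda(\cB,\delta,n).
$$
Under a pressure gap the terms of this sum decay exponentially. The weakest substitute that we know of in the literature is that $S$ be bounded, which was used for subshifts in~\cite[Theorem C]{CT13}. We show that $S$ may diverge, and that its critical rate of growth is $(\log N)^2$. All terms are defined in Section~\ref{s.prelim}.

\begin{main}\label{m.A}
Let $(\vp_t)$ be a continuous flow on a compact metric space $\bM$ and $\phi:\bM\to\RR$ a continuous potential. Let $\vep>2\delta>0$, and assume that $P^\perp_{\exp}(\phi,\vep)<P(\phi)$. Suppose that $\cD\subset\bM\times\RR^+$ has a decomposition $(\cP,\cG,\cS)$ such that
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\cG$ has tail (W)-specification at scale $\delta$;
\item $\phi$ has the Bowen property on $\cG$ at scale $\delta$;
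\item[\textup{(III*)}] $\displaystyle\liminf_{N\to\infty}\ S(N)\,\frac{(\log\log N)^4}{(\log N)^2}<\infty$.
\end{enumerate}
Then $\phi$ has exactly one equilibrium state.
\end{main}

\begin{main}\label{m.B}
There is an expansive flow with two distinct ergodic measures of maximal entropy and the following property. For $\phi=0$ and every $\delta>0$, the collection $\cD=\bM\times\RR^+$ has a decomposition satisfying \textup{(I)}, \textup{(II)} and
$$
\Lambda(\cB,\delta,n)=O\Big(e^{nP(\phi)}\,\frac{\log n}{n}\Big).
$$
In particular $S(N)=O((\log N)^2)$.
\end{main}

Thus the pressure gap can be replaced by the condition
$$
\Lambda(\cB,\delta,n)=O\big(e^{nP(\phi)}(\log n)^\beta/n\big)
$$
\emph{if and only if} $\beta<1$. A factor $(\log\log N)^4$ still separates the two theorems: we do not decide whether $S(N)=o((\log N)^2)$ suffices.

Theorem~\ref{m.A} contains \cite[Theorem A]{PYY}. The proof also dispenses with Lipschitz continuity and with the second scale in the partition function, and it allows obstructions to expansivity, as was anticipated in~\cite{PYY}. Remark~\ref{r.strict} shows that (III*) is weaker than summability even if one is free to change the decomposition.

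Under (III*) the normalized partition sums of the whole system may be unbounded, so we do not construct a Gibbs measure. Instead we assume that there are two ergodic equilibrium states and glue their orbit segments together, an idea used by Pavlov~\cite{Pav16,Pav17} for unbounded transition times. This shows that, for one of the two measures, cores which look typical near both ends are scarce (Section~\ref{s.upper}). The cores in a typical orbit must therefore rely on long atypical stretches, which we call zones. We then cut a typical orbit at random places inside zones of a prescribed size. A prefix that starts at such a cut reveals this size. Hence for some size only a small share of the prefixes and suffixes is available, too small to carry the pressure (Sections~\ref{s.lower} and~\ref{s.proof}). One factor $\log N$ in the threshold counts the dyadic lengths of prefixes, and the other counts the sizes of zones. Theorem~\ref{m.B} is proved in Section~\ref{s.example}.

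\section{Preliminaries}\label{s.prelim}

The terminology of Sections~\ref{s.press}--\ref{s.decomp} is that of~\cite{CT16,PYY}. Throughout, $f=\vp_1$, $\RR^+=[0,\infty)$ and $\NN=\{0,1,\dots\}$.

\subsection{Pressure on a collection of orbit segments}\label{s.press}
A pair $v=(x,t)\in\bM\times\RR^+$ stands for the orbit segment of length $|v|=t$ starting at $x$. It is \emph{empty} if $t=0$. Put
$$
\Phi(x,t)=\int_0^t\phi(\vp_sx)\,ds,\qquad d_t(x,y)=\max_{0\le s\le t}d(\vp_sx,\vp_sy),
$$
and let $B_t(x,\gamma)$ be the open $d_t$-ball. A set is $(t,\gamma)$-separated if its points are at mutual $d_t$-distance greater than $\gamma$. For $\cC\subset\bM\times\RR^+$, let $\Lambda(\cC,\gamma,t)$ be the supremum of $\sum_{x\in E}e^{\Phi(x,t)}$ over $(t,\gamma)$-separated sets $E$ with $E\times\{t\}\subset\cC$. This is at most the two-scale partition function of~\cite{CT16,PYY}. For every $\gamma>0$,
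\begin{equation}\label{e.pressure}
\limsup_{t\to\infty}\tfrac1t\log\Lambda(\bM\times\RR^+,\gamma,t)\le P(\phi).
\end{equation}

We will use the following \emph{greedy selection}. Every $A\subset\bM$ has a finite $(t,\gamma)$-separated subset $E$ such that each $x\in A$ has some $x'\in E$ with
$$
d_t(x,x')\le\gamma\quad\text{and}\quad\Phi(x,t)\le\Phi(x',t)+1 .
$$
To find $E$, pick a point where $\Phi(\cdot,t)$ is within $1$ of its supremum, delete the closed $\gamma$-ball around it, and repeat.

\subsection{Almost expansivity}
Write $x\sim_ty$ if $d(\vp_sx,\vp_sy)\le\vep$ for $|s|\le t$. Let $\Gamma_\vep(x)=\{y:y\sim_tx\text{ for all }t\}$, and let $\Exp_\vep$ be the invariant Borel set of points $x$ such that $\Gamma_\vep(x)\subset\vp_{[-s,s]}(x)$ for some $s$. The number $P^\perp_{\exp}(\phi,\vep)$ is the supremum of $h_\nu(f)+\int\phi\,d\nu$ over ergodic $\nu$ with $\nu(\Exp_\vep)<1$. The flow is \emph{almost expansive} at scale $\vep$ if there is no such $\nu$, and then $P^\perp_{\exp}(\phi,\vep)=-\infty$.

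The next lemma combines covering arguments of Bowen~\cite{B72} and Katok~\cite{Katok}.

\begin{lemma}\label{l.katok}
Let $\mu$ be $f$-ergodic with $\mu(\Exp_\vep)=1$, and let $h<h_\mu(f)$. There are Borel sets $G_n$ with $\mu(G_n)\to1$ such that, for large $n$, every Borel set $A$ of $d_n$-diameter at most $\vep$ satisfies $\mu(A\cap G_n)\le e^{-nh}$.
\end{lemma}

\begin{proof}
Take a finite partition $\xi$ and $\theta>0$ with $h_\mu(f,\xi)>h+3\theta$. Choose $a>0$ so small that, for large $n$, at most $e^{\theta n}$ $\xi$-names of length $n$ differ from a given one in at most $2an$ places. Choose compact subsets of the elements of $\xi$, at mutual distances greater than some $\beta>0$, whose union $K$ has measure greater than $1-a$. Let $G_n'$ be the set of points that have at least $(1-a)n$ of their first $n$ iterates in $K$ and whose $\xi$-name of length $n$ has measure at most $e^{-n(h+3\theta)}$. By the Birkhoff and Shannon--McMillan--Breiman theorems, $\mu(G_n')\to1$. A set of $d_n$-diameter at most $\beta$ meets $G_n'$ in measure at most $e^{-n(h+2\theta)}$.

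It now suffices to find sets $G''_n$ with $\mu(G_n'')\to1$ such that, for $x\in G_n''$, the ball $\{y:d_n(x,y)\le\vep\}$ is covered by $e^{2\theta n}$ sets of $d_n$-diameter at most $\beta$. Then $G_n=G_n'\cap G_n''$ will do.

Cover $\bM$ by $N_0$ sets of $d_1$-diameter at most $\beta$, and take $b>0$ with $b\log N_0<\theta$. Fix $s$ such that $\Gamma_\vep(x)\subset\vp_{[-s,s]}(x)$ on a set of measure greater than $1-b$. By uniform continuity there is a finite set $Z\subset[-s,s]$ such that, for all $x$ and $r$, the balls $B_r(\vp_ux,\beta/2)$, $u\in Z$, cover $\vp_{[-s,s]}(x)$. Fix an integer $r>\theta^{-1}\log\#Z$. The compact sets $\{y:y\sim_tx\}$ decrease to $\Gamma_\vep(x)$. So for some integer $t\ge r$, the open set $K'$ of points $x$ for which these balls cover $\{y:y\sim_tx\}$ has measure greater than $1-b$. Let $G_n''$ be the set of points with at least $(1-b)n$ of their first $n$ iterates in $K'$.

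Given $x\in G_n''$ and $y$ with $d_n(x,y)\le\vep$, let $l$ run from $0$ to $n$ as follows. If $t\le l\le n-t$ and $f^lx\in K'$, record one of the $\#Z$ balls that contains $f^ly$, and increase $l$ by $r$. Otherwise record one of the $N_0$ sets that contains $f^ly$, and increase $l$ by $1$. Points with the same record are $\beta$-close in $d_n$. For large $n$ there are at most $(\#Z)^{n/r}N_0^{bn+2t}\le e^{2\theta n}$ records.
\end{proof}

\begin{proposition}\label{p.exist}
If $P^\perp_{\exp}(\phi,\vep)<P(\phi)$, then $P(\phi)$ is finite and an equilibrium state exists.
\end{proposition}

\begin{proof}
Let $\cA$ be a finite partition into sets of $d_1$-diameter at most $\vep$. By Lemma~\ref{l.katok} and the ergodic decomposition, $h_\mu(f,\cA)=h_\mu(f)$ for every $f$-invariant $\mu$ with $\mu(\Exp_\vep)=1$. Take ergodic measures $\nu_k$ with $h_{\nu_k}(f)+\int\phi\,d\nu_k\to P(\phi)$. For large $k$ they are carried by $\Exp_\vep$, so $P(\phi)\le\log\#\cA+\max\phi$. We may assume $\nu_k\to\nu$ and choose $\cA$ with $\nu$-null boundary. Then $h_\nu(f)\ge h_\nu(f,\cA)\ge\limsup h_{\nu_k}(f)$, so $\nu$ is an equilibrium state.
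\end{proof}

\subsection{Decompositions, specification and the Bowen property}\label{s.decomp}
A \emph{decomposition} $(\cP,\cG,\cS)$ of $\cD$ assigns to each $(x,t)\in\cD$ numbers $p,g,s\ge0$ with sum $t$ such that $(x,p)\in\cP$, $(\vp_px,g)\in\cG$ and $(\vp_{p+g}x,s)\in\cS$. Empty segments belong to all three collections. For a collection $\cC$, we let $[\cC]$ be the set of $(x,n)\in\bM\times\NN$ such that $(\vp_{-a}x,a+n+b)\in\cC$ for some $a,b\in[0,1)$.

The collection $\cG$ has \emph{tail (W)-specification at scale $\delta$} if there are $T_0,\tau_0>0$ as follows. For any $(x_1,t_1),\dots,(x_k,t_k)\in\cG$ with $t_l\ge T_0$, there are $y\in\bM$ and times $\sigma_l$ with $0\le\sigma_{l+1}-\sigma_l-t_l\le\tau_0$ and $d_{t_l}(\vp_{\sigma_l}y,x_l)<\delta$. The potential has the \emph{Bowen property on $\cG$ at scale $\delta$} if $|\Phi(x,t)-\Phi(y,t)|$ is bounded over all $(x,t)\in\cG$ and $y\in B_t(x,\delta)$.

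\subsection{Weights}
We measure collections of \emph{integer segments}, that is, subsets of $\bM\times\NN$, by fractional covers. A \emph{block} is either $\bM\times\{0\}$ or a set $A\times\{m\}$, where $m\ge1$ and $A$ is closed with $d_m$-diameter at most $\vep$. Consider countable sums $Q=\sum_Ac_A\one_A$ over blocks, with $c_A\ge0$, and put $\|Q\|=\sum c_A$. We say that $Q$ \emph{covers} $\cC$ if $Q\ge e^\Phi$ on $\cC$. The \emph{weight} $w(\cC)$ is the infimum of $\|Q\|$ over all covers. Write $\cC\cC'$ for the set of $(x,m+m')$ with $(x,m)\in\cC$ and $(f^mx,m')\in\cC'$.
\begin{enumerate}[label=(W\arabic*)]
\item The weight is monotone and countably subadditive. If no block meets two of the subcollections $\cC^1,\dots,\cC^q$ of $\cC$, then $\sum_r w(\cC^r)\le w(\cC)$. In particular $w$ is additive over lengths.
\item We have $w(\cC\cC')\le w(\cC)w(\cC')$, since a concatenation of two blocks is a block.
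\item If all segments of $\cC$ have length $m\ge1$, then $w(\cC)\le e\Lambda(\cC,\delta,m)$. This follows from greedy selection, because $2\delta<\vep$.
\end{enumerate}

Put $\eta=(\vep-2\delta)/5$. A set of integer segments is \emph{small} if they have a common length $m$ and their starting points have $d_m$-diameter at most $\vep-2\eta$. A finitely supported probability measure $\pi$ on integer segments is \emph{$W$-spread} if
$$
\sum_{v\in A}\pi(v)e^{-\Phi(v)}\le1/W\quad\text{for every small set }A.
$$
The next lemma is Frostman's lemma, proved by duality as in~\cite{Howroyd}.

\begin{lemma}\label{l.frost}
A nonempty collection $\cC$ of nonempty integer segments of bounded length carries a $(w(\cC)/3)$-spread measure.
\end{lemma}

\begin{proof}
Apply greedy selection with $\gamma=\eta$ at each length, obtaining a finite set $\cF\subset\cC$. Let $W$ be the minimum of $\sum c_A$ over nonnegative coefficients, indexed by the small subsets $A$ of $\cF$, with $\sum_{A\ni v}c_A\ge e^{\Phi(v)}$ for $v\in\cF$. The closed $\eta$-neighborhoods of these sets are blocks, so $w(\cC)\le eW$. By linear programming duality there are $y_v\ge0$ with $\sum_\cF y_ve^{\Phi(v)}=W$ and $\sum_Ay_v\le1$ for all small $A$. Take $\pi(v)=y_ve^{\Phi(v)}/W$.
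\end{proof}

\section{Choice of the parameters}\label{s.param}

Until the end of Section~\ref{s.proof} we assume the hypotheses of Theorem~\ref{m.A}. Subtracting a constant from $\phi$, we arrange that $P(\phi)=0$. By Proposition~\ref{p.exist} and the ergodic decomposition, it suffices to reach a contradiction from the assumption that \emph{there are two distinct ergodic equilibrium states} $\nu_0,\nu_1$. Both are carried by $\Exp_\vep$. We fix
$$
\kappa=10^{-7}.
$$
The letter $C$ denotes positive constants that may change from line to line. They depend only on the data of Theorem~\ref{m.A} and on the objects fixed in this section.

\subsection{Passing to integer segments}
Let $\cH$ be the set of $(x,m)\in[\cG]$ with $m\ge T_0$. From now on the word \emph{core} means an element of $\cH$. Let $\cE$ be the set of integer segments of length at most $T_0+4$, let $\cB'$ be the set of integer segments that are empty or lie in $\cB$, and put $\cO=\cE\cB'\cE$.

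\begin{lemma}\label{l.integer}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every integer segment lies in $\cO\cH\cO$ or in $\cO\cO$.
\item $w(\{v\in\cO:|v|\le N\})\le C(1+S(N))$.
\item There is an integer $\tau$ with the following property. For any cores $v_l=(x_l,m_l)$, $1\le l\le k$, there are $y\in\bM$ and times $\sigma_l$, with $\sigma_1=0$, such that
$$
0\le\sigma_{l+1}-\sigma_l-m_l\le\tau,\quad d_{m_l}(\vp_{\sigma_l}y,x_l)<\delta,\quad \Phi(v_l)\le\Phi(\vp_{\sigma_l}y,m_l)+C .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
An integer segment outside $\cD$ lies in $\cO$. For one in $\cD$, with decomposition $p+g+s$, the first $\lfloor p\rfloor$ and the last $\lfloor s\rfloor$ units of time form elements of $\cB'$. If $g<T_0+2$, the part between them lies in $\cE$. Otherwise it is a core with at most one unit of time added at each end. This proves (a). Part (b) follows from (W1)--(W3). For (c), apply (I) and (II) to segments of $\cG$ that extend the $v_l$ by less than one unit at each end.
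\end{proof}

\subsection{An observable that survives shadowing}

\begin{lemma}\label{l.psi}
There are $t_0>0$ and a Borel function $\psi:\bM\to[0,1]$ such that $|\psi(x)-\psi(y)|\le\kappa$ whenever $x\sim_{t_0}y$, and such that $\psi_0=\psi$ and $\psi_1=1-\psi$ satisfy $\int\psi_i\,d\nu_i\le\kappa$ for $i=0,1$.
\end{lemma}

\begin{proof}
Take disjoint invariant Borel sets $\Omega_i\subset\Exp_\vep$ with $\nu_i(\Omega_i)=1$, and compact sets $K_i\subset\Omega_i$ with $\nu_i(K_i)>1-\kappa$. Put $m=1/\kappa$. For $t_0$ large there is no chain $x_0\sim_{t_0}x_1\sim_{t_0}\dots\sim_{t_0}x_m$ from $K_0$ to $K_1$. Otherwise compactness would give a chain from $K_0$ to $K_1$ with $x_{r+1}\in\Gamma_\vep(x_r)$. This is impossible, since $\Gamma_\vep(x)\subset\Omega_0$ for every $x\in\Omega_0$.

Let $\psi(x)=\min\{1,\kappa r(x)\}$, where $r(x)\in\NN\cup\{\infty\}$ is the least number of steps in a $\sim_{t_0}$-chain from $K_0$ to $x$. The sets $\{r\le j\}$ are compact, and $\psi=i$ on $K_i$.
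\end{proof}

For a point $z$ and an integer $u\ge1$, let $\psi^+(z,u)$ and $\psi^-(z,u)$ be the averages of $\psi(\vp_tz)$ over $t\in[0,u]$ and $t\in[-u,0]$. For $v=(x,m)$ and $u\le m$, put
$$
\psi^+(v,u)=\psi^+(x,u),\qquad\psi^-(v,u)=\psi^-(f^mx,u).
$$
These are the averages over the first and the last $u$ units of $v$. We use the same notation for $\psi_i$. Fix $u_0\ge(2t_0+\tau+1)/\kappa$. By Lemma~\ref{l.psi}, if $v,v'$ lie in the same block, then
\begin{equation}\label{e.robust}
|\psi^\pm(v,u)-\psi^\pm(v',u)|\le2\kappa\qquad(u_0\le u\le|v|).
\end{equation}

\subsection{Typical points}
For $i=0,1$, choose a typical $f$-ergodic component $\mu_i$ of $\nu_i$. Then
\begin{equation}\label{e.mu}
\mu_i(\Exp_\vep)=1,\qquad h_{\mu_i}(f)+\int\Phi(x,1)\,d\mu_i(x)=0,
\end{equation}
and Birkhoff's theorem for the flow, $\nu_i$ and $\psi_i$ holds $\mu_i$-almost everywhere. So there are $u_1$ and sets $B_i$ with $\mu_i(B_i)\ge\frac12$ on which $\int_{-u}^u\psi_i(\vp_tx)\,dt\le3\kappa u$ for all $u\ge u_1$. Consequently, for $x\in B_i$,
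\begin{equation}\label{e.typical}
\psi_i^\pm(f^ax,u)\le6\kappa\qquad\text{whenever }u\ge\max\{u_1,|a|\}.
\end{equation}

\section{Upper bounds on the weight of cores}\label{s.upper}

\subsection{A gluing inequality}
Say that a point $z$ \emph{joins} the core $v$ to the core $v'$ if
\begin{align*}
|\psi^-(z,u)-\psi^-(v,u)|&\le2\kappa\quad\text{for }u_0\le u\le|v|,\\
|\psi^+(z,u)-\psi^+(v',u)|&\le2\kappa\quad\text{for }u_0\le u\le|v'|.
\end{align*}
The next lemma says that two families of cores cannot both be heavy if the junctions between them are easy to locate.

\begin{lemma}\label{l.glue}
For $r=1,2$, let $\pi_r$ be a $W_r$-spread measure on cores of length at most $T_r\in\NN$, and let $\chi_r:\bM\to[0,\infty)$ satisfy
$$
\sum_{a=0}^{T_r}\chi_r(f^aY)\le D_r\quad\text{for all }Y\in\bM.
$$
Let $F_1,F_2$ be positive functions of $(v,v')\in\operatorname{supp}\pi_1\times\operatorname{supp}\pi_2$. Assume that $\chi_1(z)\ge F_1(v,v')$ whenever $z$ joins $v$ to $v'$, and that $\chi_2(z)\ge F_2(v,v')$ whenever $z$ joins $v'$ to $v$. Then
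$$
\log(W_1W_2)+\int\log(F_1F_2)\,d(\pi_1\times\pi_2)\le\log(D_1D_2)+C .
$$
\end{lemma}

\begin{proof}
Draw independent cores $v_l=(x_l,m_l)$, $1\le l\le2k$, from $\pi_1$ for odd $l$ and from $\pi_2$ for even $l$. For each outcome fix $y$ and $\sigma_l$ as in Lemma~\ref{l.integer}(c). Put $a_l=\lfloor\sigma_l\rfloor$ and $b=a_{2k+1}=\lceil\sigma_{2k}+m_{2k}\rceil$. For each $b$, greedy selection in $\bM$ gives a $(b,\eta)$-separated set $E_b$. Choose $Y\in E_b$ with $d_b(y,Y)\le\eta$ and $\Phi(y,b)\le\Phi(Y,b)+1$. Then
\begin{equation}\label{e.sum}
\sum_l\Phi(v_l)\le\Phi(Y,b)+Ck .
\end{equation}
The orbit of $Y$ follows $v_l$ within $\delta+\eta\le\vep$, and $a_{l+1}$ is within $\tau+1$ of both $\sigma_l+m_l$ and $\sigma_{l+1}$. By the choice of $u_0$, the point $f^{a_{l+1}}Y$ joins $v_l$ to $v_{l+1}$.

Fix $\zeta>0$ such that $d(\vp_sz,z)\le\eta$ for all $z$ and $|s|\le\zeta$. The \emph{record} of an outcome consists of $b$, $Y$, the $a_l$, and the bounded integers $m_l-(a_{l+1}-a_l)$ and $\lfloor(\sigma_l-a_l)/\zeta\rfloor$. Two outcomes with the same record have the same lengths $m_l$, and their $l$-th cores are within $2\delta+3\eta=\vep-2\eta$ in $d_{m_l}$. So the outcomes with a given record lie in a product of small sets. By \eqref{e.sum}, their total probability is at most $(W_1W_2)^{-k}e^{\Phi(Y,b)+Ck}$.

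Let $\Pi$ be the product, over the $2k-1$ junctions, of $F_1(v_l,v_{l+1})$ for odd $l$ and $F_2(v_{l+1},v_l)$ for even $l$. It is at most the product of the corresponding numbers $\chi_r(f^{a_{l+1}}Y)$. Given $Y$ and $a_l$, the sum of $\chi_r(f^{a_{l+1}}Y)$ over the range $0\le a_{l+1}-a_l\le T_r+\tau+1$ is at most $(\tau+2)D_r$. Summing over records, we get
$$
\EE\,\Pi\le C^k(W_1W_2)^{-k}D_1^kD_2^{k-1}\sum_b\Lambda(\bM\times\RR^+,\eta,b).
$$
Here $b=O(k)$, so the last sum is at most $e^{o(k)}$ by \eqref{e.pressure}. Use $\EE\log\Pi\le\log\EE\,\Pi$, divide by $k$, and let $k\to\infty$.
\end{proof}

Let $\cH[\lambda]$ be the set of cores with $2^\lambda\le|v|<2^{\lambda+1}$, and put $U_\lambda=2^{-\lambda}w(\cH[\lambda])$. Lemma~\ref{l.frost} and Lemma~\ref{l.glue} with $\chi_r=F_r=1$ give
\begin{equation}\label{e.U}
U_\lambda\le C\qquad\text{for all }\lambda\in\NN.
\end{equation}

\subsection{Cores with typical ends are scarce}
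Let $\cH_i(j,j')$ be the set of cores $v$ such that
$$
\psi_i^+(v,u)\le100\kappa\ \text{ for }2^j\le u\le|v|,\qquad
\psi_i^-(v,u)\le100\kappa\ \text{ for }2^{j'}\le u\le|v|.
$$
We refer to an integer $n$ as a \emph{level} when we work with lengths near $2^n$.

\begin{proposition}\label{p.scarce}
There are constants $R_0,C_0$ such that the following holds for every integer $R\ge R_0$. For all but at most $C_0R^3$ levels $n\ge2R$, there is $i\in\{0,1\}$ such that
\begin{equation}\label{e.scarce}
w\big(\{v\in\cH_i(j,j'):|v|<2^{n+R}\}\big)\le C_0\,2^{(j+j')/2}
\quad\text{for all }j,j'\ge n-R.
\end{equation}
\end{proposition}

\begin{proof}
Take $R_0\ge20$ with $2^{R_0}\ge u_0$. The constants $C$ below depend on neither $R$ nor $C_0$. Suppose that more than $C_0R^3$ levels fail, with $C_0$ large.

By \eqref{e.U}, the cores shorter than $2^{n-R}$ have weight at most $C2^{n-R}$. Put $U(n)=\max\{U_\lambda:n-R\le\lambda<n+R\}$. If $U(n)<2^{-2R}$, then all the cores shorter than $2^{n+R}$ have weight at most $C2^{n-R}$, and \eqref{e.scarce} holds. So on failing levels $\lfloor\log_2U(n)\rfloor$ takes at most $CR$ values. Hence there are failing levels $n_1<\dots<n_{q+1}$, at least $3R$ apart, with a common value of $\lfloor\log_2U(n)\rfloor$ and with $q\ge C_0R/C$.

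Let $\lambda^*$ attain the maximum $U^*=U(n_{q+1})\ge2^{-2R}$. Then $\lambda^*\ge n_q+2R$. Put $T=2^{\lambda^*+1}$, and let $\pi^*$ be a $(2^{\lambda^*}U^*/3)$-spread measure on $\cH[\lambda^*]$. Write $I_n$ for the set of integers in $[2^{n-R},2^{n+R}]$.

\smallskip
\emph{Step 1: few points are rough at many levels.}
Call $z$ \emph{rough at level $n$} if, for some $\alpha\in\{2\cdot10^{-4},\,2\cdot10^{-2}\}$, the averages $\psi^\pm(z,u)$, $u\in I_n$, include one that is at most $\alpha$ and one that is at least $20\alpha$. Let $\rho(z)$ be the number of levels among $n_1,\dots,n_q$ at which $z$ is rough. We claim that
\begin{equation}\label{e.rough}
\sum_{a=0}^T2^{\rho(f^aY)/4}\le CT\qquad\text{for all }Y.
\end{equation}
This is an upcrossing estimate of the kind found in~\cite{KW}.

Fix $\alpha$ and $k\ge1$. Let $E$ be the set of integers $a\in[0,T]$ such that $f^aY$ is rough, with this $\alpha$, at $2k$ or more levels. For $a\in E$ go through $2k$ of these levels in increasing order. At each one pick an interval with endpoint $a$ on which $t\mapsto\psi(\vp_tY)$ has average alternately at least $20\alpha$ and at most $\alpha$. Extend the interval picked at level $n$ beyond $a$ by $2^{n-2R}$. The $2k$ intervals are now nested, and their averages are alternately at least $18\alpha$ and at most $1.1\alpha$.

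Let $V_s$ be the union over $a\in E$ of the $s$-th intervals, so that $V_1\subset\dots\subset V_{2k}\subset[-T,2T]$. A finite family of intervals has a subfamily with the same union that covers each point at most twice. Therefore
$$
9\alpha|V_{2s-1}|\le\int_{V_{2s-1}}\psi(\vp_tY)\,dt\le\int_{V_{2s}}\psi(\vp_tY)\,dt\le2.2\alpha|V_{2s}|,
$$
and $|V_{2s-1}|\le|V_{2s}|/4$. It follows that $\#E\le|V_1|\le3T4^{-k}$. So at most $6T4^{-k}$ values of $a$ have $\rho(f^aY)\ge4k$, which gives \eqref{e.rough}.

\smallskip
\emph{Step 2: at some level the ends of the long cores avoid one of the two measures.}
At level $n$, call the $\pm$ end of $v$ \emph{low} if $\psi^\pm(v,u)\le10^{-4}$ for some $u\in I_n$, and \emph{high} if $\psi^\pm(v,u)\ge\frac12$ for some $u\in I_n$. Suppose that at each of the levels $n_1,\dots,n_q$, the cores with a low end and the cores with a high end both have $\pi^*$-measure greater than $\frac12$.

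Fix one of these levels, and draw $v,v'$ independently from $\pi^*$. With probability at least $\frac1{16}$, the numbers $\psi^-(v,u)$ and $\psi^+(v',u)$, $u\in I_n$, include
\begin{itemize}
\item one that is at most $10^{-4}$ and one that is at least $10^{-2}$, or
\item one that is at most $10^{-2}$ and one that is at least $\frac12$.
\end{itemize}
Indeed, some end is low with probability greater than $\frac14$, and some end is high with probability greater than $\frac14$. If these are opposite ends, use independence. If they are the same end, fix $u\in I_n$ and note that the average over the opposite end lies, with probability at least $\frac12$, on one fixed side of $10^{-2}$. Then use independence again.

When this event occurs, every point joining $v$ to $v'$ is rough at level $n$. Let $\rho(v,v')$ count the levels at which it occurs, so that $\EE\rho(v,v')\ge q/16$. Apply Lemma~\ref{l.glue} with $\pi_r=\pi^*$, $\chi_r=2^{\rho/4}$, $F_1=2^{\rho(v,v')/4}$ and $F_2=2^{\rho(v',v)/4}$. By \eqref{e.rough} we obtain
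$$
q\le C+64\log_2(1/U^*)\le CR,
$$
which is false for large $C_0$.

Hence at some level $n\in\{n_1,\dots,n_q\}$, either at least half of $\pi^*$ has no low end, in which case we put $i=0$, or at least half has no high end, in which case we put $i=1$. Conditioning $\pi^*$ on this set gives a $(2^{\lambda^*}U^*/6)$-spread measure $\pi_1$ whose support satisfies
\begin{equation}\label{e.avoid}
\psi_i^\pm(v,u)>1000\kappa\qquad\text{for all }u\in I_n.
\end{equation}

\smallskip
\emph{Step 3: this level does not fail.}
Fix $j,j'\ge n-R$ and $n-R\le\lambda<n+R$. Let $w_\lambda$ be the weight of $\cH_i(j,j')\cap\cH[\lambda]$. If $w_\lambda>0$, let $\pi_2$ be a $(w_\lambda/3)$-spread measure on this set. Let $\chi_1$ and $\chi_2$ be the indicator functions of the sets
\begin{align*}
&\{z:\psi_i^+(z,u)<500\kappa<\psi_i^-(z,u)\text{ for }2^j\le u\le2^\lambda\},\\
&\{z:\psi_i^-(z,u)<500\kappa<\psi_i^+(z,u)\text{ for }2^{j'}\le u\le2^\lambda\}.
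\end{align*}
By \eqref{e.avoid} we may take $F_1=F_2=1$ in Lemma~\ref{l.glue}. Since $\psi_i^+(z,u)=\psi_i^-(f^uz,u)$, two visits of an orbit to the first set cannot be a time $u\in[2^j,2^\lambda]$ apart. So a time interval of length $2^\lambda$ contains at most $2^j$ visits, and we may take $D_1=2^{\lambda^*+1-\lambda+j}$. Likewise we may take $D_2=2^{j'+1}$. The lemma gives $U^*w_\lambda\le C2^{j+j'-\lambda}$.

We also have $w_\lambda\le2^\lambda U(n)\le2^{\lambda+1}U^*$. Therefore
$$
\sum_\lambda w_\lambda\le C\sum_\lambda\min\big\{2^\lambda U^*,\ 2^{j+j'-\lambda}/U^*\big\}\le C2^{(j+j')/2}.
$$
Adding the cores shorter than $2^{n-R}$, we obtain \eqref{e.scarce} for large $C_0$. This contradicts the choice of $n$.
\end{proof}

\section{A lower bound from cutting typical orbits}\label{s.lower}

Fix $i\in\{0,1\}$ and write $\mu=\mu_i$, $B=B_i$ and $\mu_B=\mu(\,\cdot\mid B)$. After removing a null set, every point of $B$ returns to $B$ infinitely often under $f$. Let $0=r_0(x)<r_1(x)<\cdots$ be the return times. Kac's formula and \eqref{e.mu} give
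\begin{equation}\label{e.kac}
\int r_m\,d\mu_B=\frac m{\mu(B)}\le2m,\qquad
\int\Phi(x,r_m(x))\,d\mu_B=-h_\mu(f)\int r_m\,d\mu_B .
\end{equation}

Fix integers $1\le N'\le N$. For each $x\in B$, let $O(x)$ be a nonempty set of integers in $[0,r_{N'}(x))$, depending measurably on $x$. Draw $x$ from $\mu_B$ and, independently, $m$ uniformly from $\{N+1,\dots,2N\}$. Put $x'=f^{r_m(x)}x$, which also has law $\mu_B$. Then draw offsets $o\in O(x)$ and $o'\in O(x')$ uniformly and independently. This defines a random segment
\begin{equation}\label{e.piece}
v=(f^ox,\ r_m(x)+o'-o).
\end{equation}
Since $(x,o)$ and $(x',o')$ have the same law, \eqref{e.kac} shows that
$$
\EE|v|=\EE r_m(x)\le4N,\qquad\EE\Phi(v)=-h_\mu(f)\,\EE|v|.
$$

\begin{lemma}\label{l.cut}
Let $Q=\sum c_A\one_A$ be a nonnegative combination of blocks with $\|Q\|\le1$. Let $H$ be an integrable function of $(x,m,o,o')$ such that $Q(v)\ge e^{\Phi(v)-H}$ almost surely. Then
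$$
\EE H\ge\log N+\EE\log\frac{\#O(x)}{N'} .
$$
\end{lemma}

\begin{proof}
We repeat the construction along one orbit. Draw $x$ from $\mu_B$ and independent copies $m_1,\dots,m_k$ of $m$. For $0\le l\le k$ put $t_l=r_{m_1+\dots+m_l}(x)$ and $x_l=f^{t_l}x$, draw $o_l$ uniformly from $O(x_l)$, and cut at time $s_l=t_l+o_l$. Let $v_l$ be the segment between $s_{l-1}$ and $s_l$. The first return map preserves $\mu_B$, so each $(x_{l-1},m_l,o_{l-1},o_l)$ has the law of $(x,m,o,o')$. Let $H_l$ be the corresponding value of $H$.

Fix $h<h_\mu(f)$ and $0<t<\EE|v|$. Put $n=\lfloor kt\rfloor$, and take $G_n$ from Lemma~\ref{l.katok}. The event
$$
\Omega_k=\{o_0\le k,\ s_k-s_0\ge n,\ f^{o_0}x\in G_n\}
$$
has probability tending to $1$. This follows from the ergodic theorem for the first return map, and from the fact that the law of $f^{o_0}x$ is a fixed measure absolutely continuous with respect to $\mu$.

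Fix blocks $A_1,\dots,A_k$, and consider the event that $\Omega_k$ occurs and $v_l\in A_l$ for all $l$. On this event the differences $s_l-s_0$ are prescribed, and $f^{o_0}x$ lies in a fixed closed set of $d_n$-diameter at most $\vep$. The probability that $o_0\le k$ and that $f^{o_0}x$ lies in both this set and $G_n$ is at most $2(k+1)e^{-nh}$. Given $x$ and $s_l$, the time $t_l$ is one of the last $N'$ visits to $B$ up to time $s_l$. So, given $x$ and $o_0$, at most $(N')^k$ sequences $(m_l,o_l)_{l\ge1}$ produce the prescribed cuts. Each has conditional probability $N^{-k}\prod_{l\ge1}\#O(x_l)^{-1}$. Hence
$$
\EE\Big[\one_{\Omega_k}\prod_{l=1}^k\#O(x_l)\,\one_{A_l}(v_l)\Big]\le2(k+1)(N'/N)^ke^{-nh}.
$$
Multiply by $\prod c_{A_l}$ and sum over the blocks. This gives the same bound for $\EE[\one_{\Omega_k}e^{X_k}]$, where
$$
X_k=\sum_{l=1}^k\big(\log\#O(x_l)+\Phi(v_l)-H_l\big).
$$
The summands are integrable and identically distributed, so the variables $X_k/k$ are uniformly integrable. Thus $\EE[X_k\mid\Omega_k]=\EE X_k+o(k)$. Jensen's inequality on $\Omega_k$ gives, in the limit $k\to\infty$,
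$$
\EE\log\#O(x)-h_\mu(f)\,\EE|v|-\EE H\le\log(N'/N)-th .
$$
Now let $t\to\EE|v|$ and $h\to h_\mu(f)$.
\end{proof}

\section{Proof of Theorem~\ref{m.A}}\label{s.proof}

\subsection{Choice of two levels}
For an integer $J$ put $L=\lceil4\log_2J\rceil$ and $R=7L$. By (III*) and Lemma~\ref{l.integer}(b), there are arbitrarily large $J$ with
\begin{equation}\label{e.Sigma}
w(\{v\in\cO:|v|\le2^{4J}\})\le CJ^2/L^4 .
\end{equation}
Fix such a $J$, large. No constant below depends on it.

For $J<n\le2J$, let $\cO_n$ be the set of segments of $\cO$ with length in $[2^{n-R},2^{n+R}]$. Each length occurs for at most $2R+1$ levels. So at least $J/2$ of these levels satisfy
\begin{equation}\label{e.On}
w(\cO_n)\le\Sigma:=CJ/L^3 .
\end{equation}
By Proposition~\ref{p.scarce}, there is one $i\in\{0,1\}$ such that at least $J/5$ levels satisfy both \eqref{e.On} and \eqref{e.scarce} with this $i$. We fix $i$ and use the notation of Section~\ref{s.lower}.

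A \emph{zone} of $x\in B$ is an interval with integer endpoints on which $t\mapsto\psi_i(\vp_tx)$ has average greater than $100\kappa$. Let $\ell_n(x)$ be the largest length of a zone contained in $[0,r_{2^{n+2}}(x)]$, or $0$ if there is none. Call $x$ \emph{$n$-tame} if $r_{2^{n+2}}(x)\le2^{n+L}$. By \eqref{e.kac}, this fails with $\mu_B$-probability at most $8\cdot2^{-L}$. Define
$$
j_n(x)=\begin{cases}\min\{j\ge n-L:2^j>\ell_n(x)\}&\text{if $x$ is $n$-tame,}\\ n-L&\text{otherwise,}\end{cases}
$$
and put $g_n=\int(j_n-n)\,d\mu_B$. Both $j_n-n$ and $g_n$ lie in $[-L,L+1]$. So among our $J/5$ levels we can find $q+1$ that are at least $2R$ apart and have the same value of $\lfloor g_n\rfloor$, where
\begin{equation}\label{e.q}
\frac J{CL^2}\le q\le J .
\end{equation}
From now on $n$ denotes the largest of them.

For each of the other $q$ levels $n'$ and each sign, let $\cO^\pm(n')$ be the set of $v\in\cO_n$ such that
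\begin{align*}
\psi_i^\pm(v,u)&\ge30\kappa\quad\text{for some }u\in[2^{n'-L},2^{n'+L}],\\
\psi_i^\pm(v,u)&\le6\kappa\quad\ \,\text{for all }u\in[2^{n'+L},|v|].
\end{align*}
Note that $2^{n'+L}\le2^{n-R}\le|v|$. By \eqref{e.robust}, no block meets two of the collections $\cO^+(n')$, and the same holds for the $\cO^-(n')$. By (W1) and \eqref{e.On}, we can therefore fix one level $n'$ with
\begin{equation}\label{e.light}
w(\cO^+(n'))\le3\Sigma/q\quad\text{and}\quad w(\cO^-(n'))\le3\Sigma/q .
\end{equation}

\subsection{Choice of the cuts}
We use the construction \eqref{e.piece} with $N=2^n$ and $N'=2^{n'+2}$. Call $x\in B$ \emph{marked} if $j_{n'}(x)>n'-L$. If $x$ is not marked, put $O(x)=\{r_0(x),\dots,r_{N'-1}(x)\}$.

If $x$ is marked, then it is $n'$-tame, and $\ell=\ell_{n'}(x)$ satisfies
$$
2^{n'-L}\le2^{j_{n'}(x)-1}\le\ell\le2^{n'+L}.
$$
Take the leftmost zone of length $\ell$ in $[0,r_{N'}(x)]$. Let $O(x)$ be the set of integers that split it into two parts, over each of which the integral of $\psi_i(\vp_tx)$ is at least $30\kappa\ell$. Since $0\le\psi_i\le1$, we have $\#O(x)\ge40\kappa\ell-1\ge\kappa\ell$. For $o\in O(x)$, the definition and \eqref{e.typical} give
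\begin{equation}\label{e.mark}
\psi_i^\pm(f^ox,\ell)\ge30\kappa,\qquad\psi_i^\pm(f^ox,u)\le6\kappa\quad\text{for }u\ge2^{n'+L}.
\end{equation}

For every $x\in B$ we have
\begin{equation}\label{e.offset}
\log\frac{\#O(x)}{N'}+2\cdot\one_{\{x\text{ marked}\}}\log q\ \ge\ (j_{n'}(x)-n')\log2+2\log q-C .
\end{equation}
For marked $x$ this follows from $\#O(x)\ge\kappa\ell$. For unmarked $x$ the left side is zero, and the inequality follows from $q^2\le2^L$.

\subsection{Covering the random segment}
Let $\cK(j,j')$ consist of the empty segments and the cores in $\cH_i(j,j')$ shorter than $2^{n+R}$. By \eqref{e.scarce}, $w(\cK(j,j'))\le C2^{(j+j')/2}$ for $j,j'\ge n-R$.

Call an outcome \emph{ordinary} if $x$ is $n$-tame and both $x$ and $x'$ are $n'$-tame. This has probability at least $1-24\cdot2^{-L}$. For an ordinary outcome, $o,o'\le2^{n-R}$, and $v$ occupies a subinterval of $[0,r_{2^{n+2}}(x)]\subset[0,2^{n+L}]$. By Lemma~\ref{l.integer}(a), $v$ splits into a prefix in $\cO$, a middle part that is a core or is empty, and a suffix in $\cO$. Let $s\in\{0,1,2\}$ be the number of marked points in the pair $(x,x')$.

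\emph{Case 1: the prefix or the suffix is shorter than $2^{n-R}$.} Then the middle part begins within time $2^{n-R+1}$ of $x$, or ends within time $2^{n-R+1}$ of $x'$. By \eqref{e.typical}, it lies in $\cK(n-R+1,n+L+1)$ or in $\cK(n+L+1,n-R+1)$. The condition at its other end is vacuous. By (W2) and \eqref{e.Sigma}, all segments arising in this case have total weight at most
$$
CJ^4\,2^{n-(R-L)/2}\le C2^{n-2L}.
$$

\emph{Case 2: both have length at least $2^{n-R}$.} Then both lie in $\cO_n$. By \eqref{e.mark}, the prefix lies in $\cO^+(n')$ if $x$ is marked, and the suffix lies in $\cO^-(n')$ if $x'$ is marked. The middle part contains no zone of length $2^j$ or more, where $j=j_n(x)$, so it lies in $\cK(j,j)$. By (W2), \eqref{e.On} and \eqref{e.light}, the segments arising in this case with given $j$ and $s$ have weight at most $C\Sigma^2q^{-s}2^j$.

Let $\cW_{j,s}$ be the set of all segments $v$ that come from ordinary outcomes with given values of $j=j_n(x)$ and $s$. Since $\Sigma\ge1$ and $q^{-s}2^j\ge2^{n-2L}$, the two cases give
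\begin{equation}\label{e.W}
w(\cW_{j,s})\le C\Sigma^2q^{-s}2^j .
\end{equation}

For the other outcomes a crude bound suffices. Lemma~\ref{l.integer}(a), \eqref{e.U} and \eqref{e.Sigma} show that $w(\bM\times\{t\})\le e^{CJ}$ for $t\le2^{4J}$. By (W2), for every integer $t\ge1$,
\begin{equation}\label{e.crude}
4t^2\,w(\bM\times\{t\})\le\exp\big(CJ(1+2^{-4J}t)\big).
\end{equation}

There are at most $6(L+1)$ pairs $(j,s)$. Take a nearly optimal cover of each nonempty $\cW_{j,s}$ and rescale it to have mass $1/(12(L+1))$. Take a nearly optimal cover of each $\bM\times\{t\}$, $t\ge1$, and rescale it to have mass $1/(4t^2)$. The sum $Q$ of all these has $\|Q\|\le1$. By \eqref{e.W} and \eqref{e.crude}, $Q(v)\ge e^{\Phi(v)-H}$ with
$$
H=\log\big(CL\Sigma^2q^{-s}2^{j_n(x)}\big)+CJ\big(\one_{\{\text{not ordinary}\}}+2^{-4J}|v|\big).
$$
Here we used that the first term is positive. The second term has expectation at most $CJ(2^{-L}+2^{-2J})\le C$.

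\subsection{Conclusion}
Since $\EE s=2\,\PP(x\text{ marked})$, Lemma~\ref{l.cut} gives
$$
\EE\log\frac{\#O(x)}{N'}+2\,\PP(x\text{ marked})\log q\le g_n\log2+\log(CL\Sigma^2).
$$
By \eqref{e.offset}, the left side is at least $g_{n'}\log2+2\log q-C$. As $|g_n-g_{n'}|\le1$, we get $q^2\le CL\Sigma^2$. With \eqref{e.q} and \eqref{e.On}, this reads
$$
\frac{J^2}{L^4}\le C\,\frac{J^2}{L^5},
$$
which is false for large $J$. This contradiction proves Theorem~\ref{m.A}.\qed

\section{Proof of Theorem~\ref{m.B}}\label{s.example}

We suspend a subshift in which a renewal measure coexists with a Bernoulli measure. The mechanism of coexistence goes back to Hofbauer~\cite{Hof}. The new point is the decomposition. Constants in this section are unrelated to the earlier ones.

\subsection{The subshift}
There are integers $0=k_0<k_1<k_2<\cdots$ with
\begin{equation}\label{e.tune}
k_r\asymp2^rr^{-3/4}\quad(r\ge1),\qquad\sum_{r\ge1}4^{-r}k_r=\tfrac43 .
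\end{equation}
To see this, start with $4r-3$ for $1\le r<r_0$ and $\lceil2^rr^{-3/4}\rceil$ for $r\ge r_0$. For large $r_0$, consecutive terms differ by at least $4$ and the sum in \eqref{e.tune} is close to $\frac79$. Now add to the $r$-th term the $r$-th base-$4$ digit of the deficit.

Put $Z=\{k_r:r\ge1\}$, $\alpha_k=2^{-\#(Z\cap[1,k])}$ and $p_k=\alpha_k^2/4$ for $k\ge0$. Then
$$
\alpha_k\asymp\frac1{(k+2)\log^{3/4}(k+2)},\qquad
\sum_{k\ge0}p_k=\frac14\sum_{r\ge0}4^{-r}(k_{r+1}-k_r)=1,
$$
and $\bar p:=\sum(k+1)p_k<\infty$.

Let $X$ be the two-sided subshift on the alphabet $\{0,1\}^2\cup\{*\}$ defined by two rules. If the distance from a symbol other than $*$ to the nearest $*$ on its left belongs to $Z$, its first coordinate is $0$. If its distance to the nearest $*$ on its right belongs to $Z$, its second coordinate is $0$.

A \emph{run} in a word is a maximal, possibly empty, subword without $*$. There are $4^k\alpha_k$ possible runs of length $k$ bordered by a $*$ on one prescribed side, and $4^k\alpha_k^2=4^{k+1}p_k$ bordered on both sides.

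The subshift carries two distinct ergodic measures of entropy $\log4$. One is the uniform Bernoulli measure on sequences without $*$. The other is the stationary renewal process that concatenates independent words $*y$, where each run $y$ allowed between two stars has probability $4^{-|y|-1}$. These probabilities sum to $1$, the mean length is $\bar p$, and Abramov's formula gives entropy $\log4$.

\subsection{The decomposition}
Given a word of $X$, choose a longest run, say of length $k$. Let $\ell$ be the largest power of $2$ with $2(\ell-1)\le k$. All runs of the word are then shorter than $4\ell$. If the chosen run is preceded by a $*$, the prefix is the word up to and including the first $\ell-1$ symbols of the run. Otherwise the prefix is empty. The suffix is defined symmetrically. What remains in the middle contains no $*$.

Let $a_m$ be $4^{-m}$ times the number of prefixes of length $m\ge1$. Such a prefix consists of an initial run of length $j<4\ell$, then words $*y$ with $|y|<4\ell$, and finally a $*$ followed by $\ell-1$ symbols. So
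$$
a_m\le\sum_{\ell\le m}\alpha_{\ell-1}\sum_{j<4\ell}\alpha_j\,u^{(\ell)}_{m-j-\ell},
$$
where $\ell$ runs over powers of $2$, and
$$
u^{(\ell)}_t=0\ \ (t<0),\qquad u_0^{(\ell)}=1,\qquad u^{(\ell)}_t=\sum_{k<4\ell}p_k\,u^{(\ell)}_{t-k-1}\ \ (t>0).
$$
Put $\beta_\ell=c\,\ell^{-1}(\log2\ell)^{-3/2}$, with $c>0$ so small that $4\ell\beta_\ell\le1$ and $2\bar p\beta_\ell\le\sum_{k\ge4\ell}p_k$ for all $\ell$. Since $e^z\le1+2z$ on $[0,1]$,
$$
\sum_{k<4\ell}p_ke^{\beta_\ell(k+1)}\le1-\sum_{k\ge4\ell}p_k+2\bar p\beta_\ell\le1 .
$$
By induction, $u_t^{(\ell)}\le e^{-\beta_\ell t}$. Moreover
$$
\alpha_{\ell-1}\sum_{j<4\ell}\alpha_j\le C\ell^{-1}(\log2\ell)^{-1/2}\le C\beta_\ell\log2\ell .
$$
As $\beta_{2\ell}\le\beta_\ell/2$, we conclude that
\begin{equation}\label{e.am}
a_m\le C\log(2m)\sum_\ell\beta_\ell e^{-\beta_\ell m}\le C\,\frac{\log2m}m .
\end{equation}
By symmetry the same bound holds for suffixes. In particular, the number of words of length $m$ is at most $4^m$ times a polynomial in $m$. So $X$ has entropy $\log4$, and both measures above have maximal entropy.

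\subsection{The flow}
Let $\bM$ be the suspension of $X$ with roof $1$. This flow is expansive~\cite{BW}, so $\Exp_\vep=\bM$ for small $\vep$. It has entropy $\log4$ and two distinct ergodic measures of maximal entropy.

Given $\delta>0$, choose $k$ so that points at the same height whose sequences agree on $[-k,k]$ are less than $\delta$ apart. Let $\cG$ consist of the empty segments and the segments $((x,s),t)$, $0\le s<1$, such that $x_j\ne*$ for $-k\le j\le s+t+k$. Words without $*$ can be concatenated freely, so (I) holds. Condition (II) is trivial for $\phi=0$.

An arbitrary segment runs over a word of $X$, which we split as above. Remove $k+1$ symbols from each end of the middle word, and take the part of the segment over what is left as the element of $\cG$. If nothing is left, take an empty segment next to the end of the prefix word. The segments of $[\cP]$ and $[\cS]$ then run over words that differ from prefixes or suffixes, possibly empty, by boundedly many symbols at the ends. An $(n,\delta)$-separated set has boundedly many points over each word of length $n$. Hence \eqref{e.am} gives $\Lambda(\cB,\delta,n)=O(4^n\log n/n)$, which proves Theorem~\ref{m.B}.\qed

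\begin{remark}\label{r.strict}
Let $X'$ be the subshift of sequences with at most one $*$ that obey only the first of the two rules. Each word is a word without $*$ followed by a suffix that is empty or starts with $*$. There are $4^{m-1}\alpha_{m-1}$ such suffixes of length $m$. So the suspension of $X'$ satisfies the hypotheses of Theorem~\ref{m.A}, with $S(N)=O((\log N)^{1/4})$.

On the other hand, $X'$ has $4^m(1+\frac14\sum_{k<m}\alpha_k)$ words of length $m$, which is not $O(4^m)$. A collection of words of $X'$ with specification has $O(4^m)$ words of length $m$. Hence no decomposition of the language of $X'$ satisfies the summability condition of~\cite{CT13}, and none has a pressure gap.
\end{remark}

\end{document}
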